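# The eigenbundle of a partition ideal from one Jordan identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upmeier determined the joint eigenspaces of the Hilbert modules generated by partition ideals on an irreducible bounded symmetric domain. We give a short proof of his theorem, uniform in the domain. One Jordan identity shows that, for a natural grading, only the lowest-weight generators survive in the fibre of the ideal. The eigenspace is then the range of an explicit adjoint operator. The argument also reproves the localization theorem on which the original proof rests, computes the hermitian metric, and extends to all invariant ideals.

## 1. The theorem

### Notation

Let $E$ be an irreducible positive hermitian Jordan triple of rank $r$, with unit ball $D$ and connected automorphism group $K$. The product $\{xyz\}$ is antilinear in $y$, and tripotents satisfy $\{eee\}=2e$. Put $(x\square y)z=\{xyz\}$ and $Q_xy=\frac12\{xyx\}$.

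A tripotent $e$ has Peirce spaces $E_j(e)$, $j=0,1,2$. Its minor is $N_e=\Delta_e\circ P_e$, where $P_e$ projects onto the Jordan algebra $E_2(e)$ and $\Delta_e$ is the determinant of that algebra. A frame $e_1,\dots,e_r$ and a partition $\mu=(\mu_1,\dots,\mu_r)$ give the conical polynomial
$$N^\mu=\prod_{j=1}^r N_{e_1+\dots+e_j}^{\mu_j-\mu_{j+1}},\qquad \mu_{r+1}=0.$$
As the frame varies, these span a subspace $\mathcal P^\mu$ of the polynomial ring $\mathcal P$. Let $J^\mu$ be the ideal generated by $\mathcal P^\mu$, and $\mathcal M_\zeta$ the maximal ideal at $\zeta$.

Minimal tripotents have norm one. We write $(\cdot|\cdot)$ and $\|\cdot\|$ for the Fischer inner product on $\mathcal P$, antilinear in the first variable, and its norm. The Fischer reproducing kernel of $\mathcal P^\mu$ is $\mathcal E^\mu_\zeta$.

A *completion* of a $K$-invariant ideal $I$ is a reproducing kernel Hilbert space $H$ of holomorphic functions on $D$ in which $I$ is dense, $K$ acts unitarily, and multiplication $T_p$ by each polynomial $p$ is bounded. Its kernel is $\sum a_\mu\mathcal E^\mu$. Here $(\cdot|\cdot)=a_\mu(\cdot|\cdot)_H$ on $\mathcal P^\mu$ if $\mathcal P^\mu\subset I$, and $a_\mu=0$ otherwise. The joint eigenspace at $\zeta\in D$ is
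$$H_\zeta=\{f\in H: T_p^*f=\overline{p(\zeta)}f\ \text{ for all }p\in\mathcal P\}=(\mathcal M_\zeta I)^\perp .$$

**Fix $\zeta\in E$ of rank $\ell$, with support tripotent $c$.** Put
$$U=E_2(c),\qquad V=E_1(c),\qquad W=E_0(c).$$
Subscripts $U,W$ refer to objects defined for these subtriples. The *normal projection* $\pi:\mathcal P\to\mathcal P_W$ is $(\pi f)(w)=f(\zeta+w)$.

Write $\mu^*=(\mu_{\ell+1},\dots,\mu_r)$. For a partition $\alpha=(\alpha_1,\dots,\alpha_{r-\ell})$, let $\hat\alpha$ be $\alpha$ preceded by $\ell$ copies of $\alpha_1$, with $\alpha_1=0$ if $\ell=r$. Every $\mu$ is uniquely $\nu+\hat\alpha$ with $\nu$ a partition of length at most $\ell$, and then $\alpha=\mu^*$.

Let $\ell_s<\dots<\ell_t$ be the indices $j$ with $\hat\alpha_j>\hat\alpha_{j+1}$, and let $d_s,\dots,d_t$ be the corresponding differences. All these indices exceed $\ell$. Define
$$\Sigma^\alpha=\operatorname{span}\Big\{\prod_{k=s}^tN_{c_k}^{d_k}\ :\ c_s<\dots<c_t\text{ tripotents},\ \operatorname{rank}c_k=\ell_k,\ \zeta\in E_2(c_s)\Big\},$$
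with $\Sigma^0=\mathbb C$, and
$$k_\zeta^\alpha=\sum_{\operatorname{length}\nu\le\ell}b_\nu\,\mathcal E_\zeta^\nu,\qquad b_\nu=a_{\nu+\hat\alpha}\frac{\|N^\nu\|^2}{\|N^{\nu+\hat\alpha}\|^2}.$$

**Theorem A.** *Let $\lambda$ be any partition, $J=J^\lambda$ and $\alpha=\lambda^*$.*

1. *For $f\in J$, the polynomial $\pi f$ has no terms of degree below $|\alpha|$. Taking its part of degree $|\alpha|$ gives an isomorphism $J/\mathcal M_\zeta J\cong\mathcal P_W^\alpha$.*

2. *If $H$ is a completion of $J$ and $\zeta\in D$, then*
$$H_\zeta=k_\zeta^\alpha\cdot\Sigma^\alpha .$$
*The map $\phi\mapsto\phi(c+\cdot)$ is a bijection $\Sigma^\alpha\to\mathcal P_W^\alpha$. If $\tau$ is its inverse, then $\psi\mapsto k^\alpha_\zeta\,\tau\psi$ is an isomorphism $\mathcal P_W^\alpha\to H_\zeta$.*

3. *In that case, for $\phi\in\Sigma^\alpha$,*
$$\|k_\zeta^\alpha\phi\|_H^2=k_\zeta^\alpha(\zeta)\,\|\phi\|^2/\|N^{\hat\alpha}\|^2 .$$

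### Previous work

Eigenbundles go back to Cowen and Douglas [CD]. Duan and Guo [DG] treated prime ideals with smooth zero set. Normal derivatives of kernels appear in the jet construction of [DMV].

Part 2 is the main theorem of Upmeier's paper [U2, Theorems 4.5 and 4.6]. Section 5 checks that $k_\zeta^\alpha$ is exactly his $\mathcal K_\zeta^s$, and recovers his differential and flag-manifold formulations. We state the embedding at every $\zeta\in D$, since nonzero tripotents lie on $\partial D$.

The proof in [U2] is the only one I know. It constructs eigenvectors by iterated limits of renormalized kernels, with a downward induction on the steps of $\lambda$. It proves that they span by a dimension count at tripotents, and then transports the result by the structure group. The dimension count uses part 1, which is the main theorem of a separate paper [U1, Theorem 5.2].

For matrices, invariant ideals were classified in [DEP]. Their localizations can also be studied by inverting an entry and taking a Schur complement; see for example [BS].

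### What is new

The main contribution is the proof, whose key step is Lemma 1. It establishes parts 1 and 2 together and assumes no result of [U1] or [U2]. It needs no limits of kernels, induction on the partition, Pieri rule, or transport between points.

Part 3 comes out of the same calculation. Section 6 extends the theorem to all invariant ideals, and proves the isomorphism that is described as "likely" at the end of [U2, §2].

## 2. Standard facts

We use the following classical material; see [L1, L2, FK2].

**(F1)** The Peirce rules are $\{E_iE_jE_k\}\subset E_{i-j+k}$ and $U\square W=W\square U=0$. We have $Q_\zeta U=U$, $Q_\zeta V=0$ and $N_c(\zeta)\ne0$. The first Jordan pair axiom is
$$\{Q_zu,\,v,\,z\}=Q_z\{uzv\}. \tag{1}$$
Its right side is symmetric in $u$ and $v$.

**(F2)** The complexified Lie algebra $\mathfrak k$ of $K$ is spanned by the operators $x\square y$ and contains the identity. For $X\in\mathfrak k$,
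$$(x\square y)^*=y\square x,\qquad [X,x\square y]=(Xx)\square y-x\square(X^*y).$$
We let $X$ act on polynomials by the derivation $\partial_Xf(z)=f'(z)Xz$.

**(F3)** The group $K$ is transitive on frames. We have $\mathcal P=\bigoplus_\mu\mathcal P^\mu$, and the summands are irreducible and pairwise inequivalent [S, FK1].

**(F4)** The triples $U$ and $W$ are irreducible or zero, of ranks $\ell$ and $r-\ell$. A frame of $U$ followed by a frame of $W$ is a frame of $E$, which we call *adapted*. The subgroup $K_U\subset K$ generated by the $\exp(i\,u\square u)$, $u\in U$, is transitive on frames of $U$ and fixes $W$ pointwise.

**(F5)** The determinant $\Delta_e$ is semi-invariant under the structure group of $E_2(e)$. For a tripotent $e'\in W$,
$$N_{c+e'}(u+w)=N_c(u)N_{e'}(w)\qquad(u\in U,\ w\in W).$$

We note two immediate consequences. For $u\in E_2(e)$ the Peirce rules give $P_e\{xuz\}=\{P_ex,u,P_ez\}$. So (F5) gives
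$$\partial_{x\square u}N_e\in\mathbb C N_e\qquad(x\in E,\ u\in E_2(e)). \tag{2}$$

Next, regard $\mathcal P_U$ as a subring of $\mathcal P$ through $P_c$. Then $\mathcal P_U^\nu\subset\mathcal P^\nu$, since conical polynomials of $U$ are conical polynomials of $E$. The function $\sum_\nu\mathcal E^\nu_\zeta(z)=e^{(z|\zeta)}$ depends only on $P_cz$. Hence $\mathcal E_\zeta^\nu\in\mathcal P_U^\nu$ if $\nu$ has length at most $\ell$, and $\mathcal E^\nu_\zeta=0$ otherwise.

## 3. A grading and two lemmas

Give the linear coordinates on $U,V,W$ the **weights** $0,1,2$. The weight spaces of $\mathcal P$ are the eigenspaces of $\partial_h$, where $h=2\,\mathrm{id}-c\square c$. Since $e^{i\theta h}\in K$, every $K$-invariant subspace is graded, and different weights are orthogonal for every invariant inner product. The weight-zero part of $\mathcal P$ is $\mathcal P_U$. The map $\pi$ sends weight $2j$ to degree $j$ and kills odd weights.

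Let $\mathfrak k_j$ be the $j$-eigenspace of $\operatorname{ad}(c\square c)$. An element $X\in\mathfrak k_j$ maps $E_i(c)$ into $E_{i+j}(c)$, so $\partial_X$ raises weight by $j$. If $j>0$, then $Xc=0$, and (F2) gives
$$jX=c\square X^*c,\qquad X^*c\in E_{2-j}(c).$$
Since $c\square W=0$, it follows, on taking adjoints for $j<0$, that
$$\mathfrak k=\mathfrak k_{-1}\oplus\mathfrak k_0\oplus\mathfrak k_1,\qquad \mathfrak k_1=c\square V,\qquad\mathfrak k_{-1}=V\square c.$$
Here $\mathfrak k_0$ is the complexified Lie algebra of the centralizer $K_0$ of $c\square c$ in $K$.

**Lemma 1.** *If $I$ is a $K$-invariant ideal and $X\in\mathfrak k_1$, then $\partial_XI\subset\mathcal M_\zeta I$.*

*Proof.* Write $X=c\square v$ with $v\in V$, and choose $u\in U$ with $Q_\zeta u=c$. Consider the $\mathfrak k$-valued holomorphic polynomial
$$X_z=(Q_zu)\square v-(Q_zv)\square u .$$
By (1), $X_zz=0$ for all $z$. Since $Q_\zeta v=0$, we have $X_\zeta=X$. Thus $X-X_z=\sum_i g_i(z)Y_i$ with $g_i\in\mathcal M_\zeta$ and $Y_i\in\mathfrak k$. Applying this to $z$ gives $Xz=\sum_i g_i(z)Y_iz$. Hence, for $f\in I$,
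$$\partial_Xf=\sum_i g_i\,\partial_{Y_i}f\in\mathcal M_\zeta I.\qquad∎$$

Let $B^\mu$ be the lowest nonzero weight space of $\mathcal P^\mu$. It is killed by $\mathfrak k_{-1}$. Conversely, let $B\subset\mathcal P^\mu$ be any nonzero $\mathfrak k_0$-submodule of a single weight that is killed by $\mathfrak k_{-1}$. Irreducibility and the Poincaré–Birkhoff–Witt theorem give $\mathcal P^\mu=B+\mathfrak k_1B+\mathfrak k_1^2B+\cdots$, so $B=B^\mu$. This is the usual highest-weight argument. It shows that $B^\mu$ is irreducible under $\mathfrak k_0$, that it is the whole joint kernel of $\mathfrak k_{-1}$ in $\mathcal P^\mu$, and that
$$\mathcal P^\mu=B^\mu+\mathfrak k_1\mathcal P^\mu. \tag{3}$$

**Lemma 2.** *Multiplication $\mathcal P_U\otimes\Sigma^\alpha\to\mathcal P$ is injective. It maps $\mathcal P_U^\nu\otimes\Sigma^\alpha$ onto $B^{\nu+\hat\alpha}$, which has weight $2|\alpha|$. Both $\pi$ and $\phi\mapsto\phi(c+\cdot)$ map $\Sigma^\alpha$ bijectively onto $\mathcal P_W^\alpha$.*

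*Proof.* If $\zeta\in E_2(e)$, then $U=Q_\zeta U\subset E_2(e)$. By (2), $N_e$ is then an eigenvector of $K_U$ and of $\mathfrak k_{-1}$. The latter lowers weight, so it kills $N_e$. The products spanning $\Sigma^\alpha$ are made of such minors, and they are conical polynomials of type $\hat\alpha$. Hence $\Sigma^\alpha\subset B^{\hat\alpha}$.

Let $\mu=\nu+\hat\alpha$. For an adapted frame,
$$N^\mu=N^\nu N^{\hat\alpha},\qquad N^\nu\in\mathcal P_U^\nu,\quad N^{\hat\alpha}\in\Sigma^\alpha.$$
Both factors are killed by $\mathfrak k_{-1}$, so $N^\mu\in B^\mu$. Since $K_0$ permutes the adapted frames, these $N^\mu$ span the irreducible module $B^\mu$. The case $\nu=0$ shows that $\Sigma^\alpha=B^{\hat\alpha}$ is spanned by the adapted $N^{\hat\alpha}$.

The factor $N^\nu$ depends only on the frame of $U$. The factor $N^{\hat\alpha}$ is a $K_U$-eigenvector, so by (F4) it depends, up to a nonzero scalar, only on the frame of $W$. The two frames vary independently. Therefore the products of elements of $\mathcal P_U^\nu$ and $\Sigma^\alpha$ span exactly $B^\mu$.

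Finally, take the frame of $U$ to have sum $c$. By (F5),
$$N^{\hat\alpha}(u+w)=N_c(u)^{\alpha_1}N_W^\alpha(w).$$
So $\Sigma^\alpha$ has weight $2|\alpha|$, and restriction to $U\oplus W$ maps it onto $N_c^{\alpha_1}\otimes\mathcal P_W^\alpha$. This restriction is $K_0$-equivariant and nonzero, hence injective on $\Sigma^\alpha$. The remaining assertions follow, because the polynomial ring of $U\oplus W$ is $\mathcal P_U\otimes\mathcal P_W$ and $N_c$ is nonzero at $\zeta$ and at $c$. ∎

## 4. Proof of Theorem A

Write $\lambda=\kappa+\hat\alpha$ and $\Sigma=\Sigma^\alpha$.

**The fibre of the ideal.** By Lemma 2, all weights in $J$ are at least $2|\alpha|$. The part of weight exactly $2|\alpha|$ is $\mathcal P_UB^\lambda$, which lies in $\mathcal P_U\Sigma\cong\mathcal P_U\otimes\Sigma$. Define
$$\rho:J\to\Sigma$$
by taking the component of weight $2|\alpha|$ and then applying $p\phi\mapsto p(\zeta)\phi$. Thus
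$$\pi f=\pi\rho f+(\text{terms of degree}>|\alpha|), \tag{4}$$
and $\rho(gf)=g(\zeta)\rho f$ for $g\in\mathcal P$. In particular $\rho$ kills $\mathcal M_\zeta J$.

Choose $q\in\mathcal P_U^\kappa$ with $q(\zeta)=1$. A multiple of $N^\kappa$ for a frame diagonalizing $\zeta$ will do. By (3) and Lemma 1,
$$J=\mathcal P^\lambda+\mathcal M_\zeta J=B^\lambda+\mathcal M_\zeta J.$$
For $p\in\mathcal P_U^\kappa$ and $\phi\in\Sigma$, both $p\phi$ and $q\phi$ lie in $J$. Therefore
$$p\phi\equiv qp\phi\equiv p(\zeta)\,q\phi\pmod{\mathcal M_\zeta J}.$$
(The same elementary device is used at regular points in [U1, §1].) Hence $J=q\Sigma+\mathcal M_\zeta J$. Since $\rho(q\phi)=\phi$, the map $\rho$ is onto and has kernel $\mathcal M_\zeta J$. With (4) and Lemma 2, this proves part 1.

**The eigenspace.** Let $\zeta\in D$. Give $\Sigma$ the inner product $\langle\phi,\phi'\rangle=(\phi|\phi')/\|N^{\hat\alpha}\|^2$. By (4), $\rho f$ is a linear function of finitely many derivatives of $f$ at $\zeta$. So $\rho$ extends to a bounded map $H\to\Sigma$.

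A vector $f\in H$ lies in $H_\zeta$ exactly when the functional $(f|\cdot)_H$ on $J$ kills $\mathcal M_\zeta J$, that is, factors through $\rho$. Hence
$$H_\zeta=\rho^*\Sigma,$$
and $\rho^*$ is injective because $\rho$ is onto.

We compute the component of $\rho^*\phi$ in each $\mathcal P^\mu\subset J$. The part of $J$ of weight $2|\alpha|$ lies in $\mathcal P_U\Sigma=\bigoplus_\nu B^{\nu+\hat\alpha}$. So the component vanishes unless $\mu=\nu+\hat\alpha$ with $\nu$ of length at most $\ell$. In that case it lies in $B^\mu$, since $\rho$ kills higher weights.

Apply Schur's lemma to the irreducible $K_0$-module $\mathcal P_U^\nu\otimes\Sigma\cong B^\mu$. It gives
$$(p\phi\,|\,p'\phi')=\frac{\|N^\mu\|^2}{\|N^\nu\|^2}\,(p|p')\,\langle\phi,\phi'\rangle ,$$
where the constant is found by testing on $N^\nu N^{\hat\alpha}=N^\mu$. Taking $p=b_\nu\mathcal E_\zeta^\nu$ and dividing by $a_\mu$, we get
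$$(b_\nu\mathcal E_\zeta^\nu\phi\,|\,p'\phi')_H=p'(\zeta)\langle\phi,\phi'\rangle=\langle\phi,\rho(p'\phi')\rangle .$$
So the component is $b_\nu\mathcal E^\nu_\zeta\phi$. Since $b_\nu=0$ when $\mathcal P^{\nu+\hat\alpha}\not\subset J$,
$$\rho^*\phi=\sum_\nu b_\nu\mathcal E_\zeta^\nu\,\phi=k_\zeta^\alpha\,\phi. \tag{5}$$
The series converges in $H$, hence locally uniformly. By the maximum principle it still converges locally uniformly after division by a polynomial $\phi\neq0$, so $k_\zeta^\alpha$ is holomorphic on $D$. With Lemma 2, this proves part 2.

Applying $\rho$ to (5) gives $\rho\rho^*\phi=k_\zeta^\alpha(\zeta)\phi$, which is part 3. ∎

## 5. Upmeier's formulations

**The constants.** Let $a$ be the characteristic multiplicity of $E$, and let $n^{(j)}$ be the partition with $j$ parts equal to $n$. With $(x)_n$ the rising factorial, put
$$C_j^n(\mu)=\prod_{i=1}^j\frac1{(\mu_i-n+1+\frac a2(j-i))_n}.$$
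After a shift of the summation index, Upmeier's kernel is
$$\mathcal K^s=\sum_{\operatorname{length}\nu\le\ell_s}a_{\nu+\hat\alpha}\prod_{k=s}^tC_{\ell_k}^{d_k}(\nu^k)\ \mathcal E^\nu,\qquad \nu^k=\nu+d_s^{(\ell_s)}+\dots+d_k^{(\ell_k)}.$$
His $n_k-n_{k+1}$ is our $d_k$, and his side condition $\nu+\hat\alpha\ge\lambda$ only omits zero terms.

On a tube-type triple of rank $j$, the Faraut–Korányi formula [FK1] states that
$$\|p\|^2=\prod_{i=1}^j\big(1+\tfrac a2(j-i)\big)_{\mu_i}\int_S|p|^2\qquad(p\in\mathcal P^\mu),$$
where $S$ is the Shilov boundary with its invariant probability measure. The determinant has modulus one on $S$. Applying this in $E_2(e_1+\dots+e_{\ell_k})$ gives
$$C_{\ell_k}^{d_k}(\nu^k)=\|N^{\nu^{k-1}}\|^2/\|N^{\nu^k}\|^2 .$$
The product telescopes from $\nu^{s-1}=\nu$ to $\nu^t=\nu+\hat\alpha$. Thus $\mathcal K^s=\sum b_\nu\mathcal E^\nu$. Terms of length greater than $\ell$ vanish at $\zeta$, so $\mathcal K_\zeta^s=k_\zeta^\alpha$.

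**The differential form.** Put $\widetilde{\mathcal K}^s=\sum_{\operatorname{length}\nu\le\ell_s} b_\nu\mathcal E^{\nu+\hat\alpha}$. This converges on $D\times D$, since each $C^{d_k}_{\ell_k}(\nu^k)\le1$ and so $b_\nu\le a_{\nu+\hat\alpha}$. For $\phi\in\Sigma^\alpha$ we have $\phi(\bar\partial_\xi)e^{(z|\xi)}=\phi(z)e^{(z|\xi)}$. Set $\xi=\zeta$ and compare $K$-types, using $\phi\,\mathcal E_\zeta^\nu\in\mathcal P^{\nu+\hat\alpha}$ from Lemma 2. This gives $\phi(\bar\partial_\xi)\mathcal E_\xi^{\nu+\hat\alpha}|_{\xi=\zeta}=\phi\,\mathcal E^\nu_\zeta$, and hence
$$\phi(\bar\partial_\xi)\widetilde{\mathcal K}_\xi^s\big|_{\xi=\zeta}=\phi\,\mathcal K_\zeta^s .$$

**The flag manifold.** The geometric realization [U2, Theorem 5.4] follows from part 1 by the same application of the Borel–Weil theorem as in [U2]. Let $G$ be the connected structure group of $W$. The flags of Peirce 2-spaces in $W$ of ranks $\ell_s-\ell,\dots,\ell_t-\ell$ form a homogeneous space $G/R$. It is compact by (F3), so $R$ is parabolic.

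Take $N_W^\alpha$ belonging to the base flag. Semi-invariance of the determinants gives $N_W^\alpha\circ\gamma^*=\overline{\chi(\gamma)}N_W^\alpha$ for a holomorphic character $\chi$ of $R$. So for $\psi\in\mathcal P^\alpha_W$, the function $g\mapsto(N_W^\alpha|\psi\circ g)$ is a holomorphic section of the line bundle $\mathcal L_\chi$. This defines a nonzero equivariant map $\mathcal P_W^\alpha\to\Gamma(G/R,\mathcal L_\chi)$. The source is irreducible, and by Borel–Weil the target is zero or irreducible. Hence
$$J^\lambda/\mathcal M_\zeta J^\lambda\cong\mathcal P_W^\alpha\cong\Gamma(G/R,\mathcal L_\chi).$$

## 6. All invariant ideals

For this extension we also use the known containment rule
$$J^\lambda=\bigoplus_{\mu\ge\lambda}\mathcal P^\mu, \tag{6}$$
where $\ge$ is the componentwise order. See [DEP] for matrices, and [EHW] or [U1, Theorem 3.5] in general. It was not used in the proof of Theorem A.

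**Theorem B.** *Let $I$ be a $K$-invariant ideal. Let $\mathcal A$ be the set of minimal elements of $\{\mu^*:\mathcal P^\mu\subset I\}$, and put $I_W=\sum_{\alpha\in\mathcal A}J_W^\alpha$. Then $\pi I=I_W$, and $\pi$ induces an isomorphism*
$$I/\mathcal M_\zeta I\ \cong\ I_W/\mathcal M_{W,0}I_W\ \cong\ \bigoplus_{\alpha\in\mathcal A}\mathcal P_W^\alpha .$$
*For every completion $H$ of $I$ and $\zeta\in D$, there is an orthogonal decomposition*
$$H_\zeta=\bigoplus_{\alpha\in\mathcal A}k_\zeta^\alpha\,\Sigma^\alpha,$$
*and the norm formula of Theorem A holds on each summand.*

*Proof.* The ideal $\pi J^\mu$ is homogeneous. Applying $\pi$ to the identity $J^\mu=q\Sigma^{\mu^*}+\mathcal M_\zeta J^\mu$ of Section 4 gives
$$\pi J^\mu=\mathcal P_W^{\mu^*}+\mathcal M_{W,0}\,\pi J^\mu .$$
By induction on degree, $\pi J^\mu=J_W^{\mu^*}$. Now $I$ is the sum of the ideals $J^\mu$ that it contains. So (6), applied to $W$, gives $\pi I=I_W$ and the second isomorphism. In particular $\mathcal A$ is finite and the first map is onto.

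For each $\alpha\in\mathcal A$, choose $\lambda^\alpha$ with truncation $\alpha$ and $J^{\lambda^\alpha}\subset I$. Given $J^\mu\subset I$, choose $\alpha\in\mathcal A$ with $\alpha\le\mu^*$, and let $\eta$ be the componentwise maximum of $\mu$ and $\lambda^\alpha$. Then $\eta^*=\mu^*$, and $J^\eta\subset J^\mu\cap J^{\lambda^\alpha}$ by (6). Part 1 of Theorem A, applied to $\eta$ and to $\mu$, gives $J^\mu=J^\eta+\mathcal M_\zeta J^\mu$. Hence
$$I=\sum_{\alpha\in\mathcal A}J^{\lambda^\alpha}+\mathcal M_\zeta I.$$
By part 1 again, $\dim I/\mathcal M_\zeta I\le\sum_{\alpha\in\mathcal A}\dim\mathcal P_W^\alpha$. So the first map is bijective.

Define $\rho_\alpha:I\to\Sigma^\alpha$ by requiring $\pi\rho_\alpha f$ to be the $\mathcal P_W^\alpha$-component of $\pi f$. As in Section 4, these maps are bounded and $H_\zeta=\sum_\alpha\rho_\alpha^*\Sigma^\alpha$. On $\mathcal P^\mu\subset I$, the map $\rho_\alpha$ vanishes unless $\mu^*\le\alpha$. By minimality this means $\mu^*=\alpha$, and then $\rho_\alpha$ agrees on $\mathcal P^\mu$ with the map $\rho$ of Section 4. The computation of (5) therefore gives $\rho_\alpha^*\phi=k_\zeta^\alpha\phi$, and the norm formula follows as before. Different $\alpha$ involve disjoint sets of $K$-types, so the sum is orthogonal. ∎

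The case $\zeta=0$ is [U2, Theorem 2.6]. The grading also gives Upmeier's description of the determinantal ideals [U2, Theorem 3.1].

**Corollary.** *The ideal of polynomials that vanish to order at least $n_j$ at all points of rank less than $j$, for each $j=1,\dots,r$, where $n_1\ge\dots\ge n_r\ge 0$, is the sum of the $J^\mu$ with $\mu_j+\dots+\mu_r\ge n_j$ for all $j$.*

*Proof.* The ideal is $K$-invariant. So it suffices to show that the least order of vanishing of an element of $\mathcal P^\mu$ at a point $\zeta$ of rank $\ell$ is $|\mu^*|$. By Lemma 2, every monomial occurring in $\mathcal P^\mu$ has weight at least $2|\mu^*|$. It therefore contains at least $|\mu^*|$ coordinates of $V\oplus W$, and these vanish at $\zeta$. The bound is attained, because $\pi B^\mu=\mathcal P_W^{\mu^*}$. ∎
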